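# Torus one-point functions of affine $\mathfrak{sl}_N$ in all dimensions: generators, finite monodromy and congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krauel, Shafiq and Wood determined the torus one-point functions of affine $\mathfrak{sl}_2$ when the modular representation has dimension at most three, and obtained partial non-congruence results. We determine these functions in every dimension, and for every $\mathfrak{sl}_N$ with a symmetric-power insertion. We also classify the cases in which the modular representation is congruence or has finite image.

## 1. Introduction

Let $V$ be a strongly rational vertex operator algebra of central charge $c_V$, and let $W$ be a simple module of conformal weight $h$. Choose a basis of the intertwining operators of type $\binom{U}{W\;U}$ for each simple module $U$. List all these operators as $\mathcal Y_1,\dots,\mathcal Y_d$, with modules $U_1,\dots,U_d$, and assume $d\ge1$. For $w\in W$ put

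$$\Psi(w)=\Big(\operatorname{tr}_{U_i}o^{\mathcal Y_i}(w)\,q^{L_0-c_V/24}\Big)_{i=1}^d,\qquad \varepsilon_i=h_{U_i}-\frac{c_V}{24}.$$

By [Mi, Hu, GL] there is a representation $\rho:SL_2(\mathbb Z)\to GL_d(\mathbb C)$ with the following property. If $w$ has $L[0]$-weight $h+n$, then $\eta^{-2h}\Psi(w)$ is holomorphic on $\mathbb H$ and transforms under $\rho$ with weight $n$. This is the representation called $\rho_\lambda$ in [KSW].

Let $\mathcal F_n$ be the space of all holomorphic $G:\mathbb H\to\mathbb C^d$ such that $\eta^{-2h}G$ has weight $n$ for $\rho$ and $G_i\in q^{\varepsilon_i}\mathbb C[[q]]$. The space of one-point functions is

$$\mathcal V=\Psi(W)\subseteq\mathcal F=\bigoplus_{n\in\mathbb Z}\mathcal F_n .$$

The space $\mathcal F$ is a module over the ring $M=\mathbb C[G_4,G_6]$ of modular forms.

### Previous results

Krauel, Shafiq and Wood [KSW] treat $\mathfrak{sl}_2$ at level $k$, with $W$ of even highest weight $\lambda$, so that $d=k-\lambda+1$. For $\lambda\geq2$ they prove the following.

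* The lowest non-zero piece of $\mathcal V$ has $n=\lambda/2$ and is one-dimensional (Theorem 4.2).
* They determine $\mathcal V$ for $d\le3$, and for $d=4$ under a cyclicity hypothesis.
* The representation $\rho$ is congruence for $d\le2$. For $d=3$ it has finite image and is non-congruence for all but finitely many $k$.
* For certain $\lambda$ with $k+2$ a prime power, $\rho$ is non-congruence *provided it is irreducible*.

Gao and Liu [GL] have since proved that the traces form a basis of the genus-one conformal blocks. Zuevsky [Zu] studies $n$-point functions, but does not extend the one-point classification.

Etingof and Kirillov [EK] showed that the image can be infinite. For the skein-theoretic counterparts of the $\mathfrak{sl}_2$ representations, Santharoubane [Sa] proved infiniteness in fixed dimension at large odd level. Korinman [Ko] proved it when $d\ge4$ and $k+2$ is an odd prime. Cherednik [Ch] classified the finite images of a different group, the elliptic braid group, in rigid rank-one DAHA modules.

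### New results

**Theorem A.** *For any $V$ and $W$ as above with $h\notin\mathbb Z_{\le0}$, the space $\mathcal V$ is an $M$-submodule of finite codimension in $\mathcal F$.*

Now let $V=L_k(\mathfrak{sl}_N)$ with $N\ge2$. Let $W$ have top level $S^{Nc}\mathbb C^N$, where $c\ge1$ and

$$K:=k-Nc\ge0.$$

Then $d=\binom{K+N-1}{N-1}$. For $N=2$ we have $\lambda=2c$, so this covers every non-vacuum case of [KSW].

**Theorem B.** *We have $\mathcal V=\mathcal F$. This is a free $M$-module with an explicit basis $\Psi(w_a)\in\mathcal F_{n_a}$, indexed by $a=(a_2,\dots,a_N)\in\mathbb Z_{\ge0}^{N-1}$ with $\sum a_j\le K$, where*

$$n_a=c\binom N2+\sum_{j=2}^N j\,a_j .$$

*For $N=2$, the modular derivatives $\partial^j\Psi(w_0)$, $0\le j<d$, also form a basis. Thus for $N=2$ the space $\mathcal V$ is always cyclic over the ring of modular differential operators.*

**Theorem C.** *In the setting of Theorem B:*

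1. *$\rho$ is congruence if and only if $K\le1$.*
2. *$\rho$ has finite image if and only if $K\le1$, or $(N,K)=(2,2)$, or $(N,K,c)$ is $(2,4,2)$ or $(3,3,3)$.*

For $\mathfrak{sl}_2$ and even $\lambda\ge2$, this says that $\rho_\lambda$ is congruence exactly when $\lambda\ge k-1$. It has finite image exactly when $\lambda\ge k-2$ or $(k,\lambda)=(8,4)$.

Irreducibility is neither assumed nor decided here, and for $N\ge3$ we do not treat other insertions. The main tool for Theorem C is Proposition 5, which finds explicit primes in the denominators of affine Jack polynomials.

## 2. Proof of Theorem A

For $G\in\mathcal F_n$, let $\operatorname{lc}(G)\in\mathbb C^d$ be the vector of coefficients of $q^{\varepsilon_i}$ in $G_i$. Put $E=\sum\varepsilon_i$ and $n_*=12E-dh$.

The group $SL_2(\mathbb Z)$ is normally generated by $T$ and has abelianisation $\mathbb Z/12$. Since $\det\rho(T)=e^{2\pi i n_*/12}$, the number $n_*$ is an integer. The next lemma is a variant of Mason's modular Wronskian argument [Ma].

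**Lemma 1.** *Let $G^j\in\mathcal F_{n_j}$ for $1\le j\le d$. Then $\phi=\eta^{-24E}\det(G^1,\dots,G^d)$ lies in $M$, has weight $\sum n_j-n_*$, and has constant term $\det(\operatorname{lc}G^j)$. Moreover $\phi\mathcal F\subseteq\sum_j MG^j$.*

*In particular, if $\sum n_j=n_*$ and the $\operatorname{lc}G^j$ are linearly independent, then the $G^j$ form an $M$-basis of $\mathcal F$.*

*Proof.* We have $\phi=\eta^{-2n_*}\det(\eta^{-2h}G^j)$, so $\phi$ transforms with the stated weight and some character. Its expansion lies in $\mathbb C[[q]]$. The character is therefore trivial on $T$, hence trivial.

For homogeneous $G\in\mathcal F$, Cramer's rule writes $\phi G$ as a combination of the $G^j$. The coefficients are normalised determinants of the same kind, so they lie in $M$. In the last case of the lemma, $\phi$ is a non-zero constant. ∎

We use the square-bracket modes and the normalisation $G_2=-\frac1{12}+O(q)$ of [KSW]. Zhu's recursion ([Zh, Mi]; see [KSW, Proposition 2.7]) states that

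$$\Psi(a[-1]w)=\big(\operatorname{tr}o(a)o(w)q^{L_0-c_V/24}\big)+\sum_{l\ge1}G_{2l}\,\Psi(a[2l-1]w).\tag{1}$$

**Lemma 2.** *If $h\notin\mathbb Z_{\le0}$, then $\mathcal V$ is an $M$-module.*

*Proof.* We follow [DM] and [KSW, Proposition 3.3]. Take $a=L[-1]^{2i}\tilde\omega/(2i)!$ with $i\ge1$, so that $o(a)=0$. For $w$ of weight $h+n$, equation (1) becomes

$$\Psi(L[-2i-2]w)=(2i+1)(h+n)\,G_{2i+2}\Psi(w)+\sum_{l\ge i+2}\binom{2l-1}{2i}G_{2l}\,\Psi(L[2l-2i-2]w).$$

Since $h+n\neq0$, induction on $n$ gives $G_{2i+2}\Psi(w)\in\mathcal V$ for all $i\ge1$. ∎

*Proof of Theorem A.* For each $\tau\in\mathbb H$, the vectors $\Psi(w)(\tau)$ span $\mathbb C^d$ by [GL, Theorem A(a)].

The vectors $\operatorname{lc}\Psi(w)$ also span $\mathbb C^d$, by an argument used in [GL]. Indeed, suppose that intertwiners $\mathcal Y_U$ satisfy $\sum_U\operatorname{tr}_{U(0)}o^{\mathcal Y_U}(w)=0$ for all $w$, where $U(0)$ is the top level. Replace $w$ by $a*w$. Since Zhu's algebra is $\bigoplus_U\operatorname{End}U(0)$, every $o^{\mathcal Y_U}(w)$ vanishes on $U(0)$. Hence $\mathcal Y_U=0$ by [FZ, Li].

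Let $I\subseteq M$ be the ideal generated by the forms $\phi$ of Lemma 1 with all $G^j\in\mathcal V$. These forms have no common zero on $\mathbb H\cup\{\infty\}$, so $\dim M/I<\infty$. By Lemmas 1 and 2, $I\mathcal F\subseteq\mathcal V$.

Multiplication by one non-zero $\phi$ embeds $\mathcal F$ in a finitely generated $M$-module. So $\mathcal F/\mathcal V$ is finitely generated over $M/I$, and hence finite-dimensional. ∎

## 3. Proof of Theorem B

### Notation and quoted results

Put

$$g=c+1\ge2,\qquad \kappa=k+N=K+Ng,\qquad\text{so that}\qquad h=\binom N2\frac{cg}{\kappa}>0 .$$

Let $\alpha_i$ and $\omega_i$ ($i\in\mathbb Z/N$) be the affine simple roots and fundamental weights. Let $\delta$ be the null root, $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$, and $\varpi=\sum\omega_i$ the Weyl vector. Real roots have norm $2$, a bar denotes the finite part of a weight, and $\operatorname{ht}\xi=(\varpi,\xi)$.

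Let $P_K$ be the set of weights $\nu=\sum\nu_i\omega_i$ with $\nu_i\in\mathbb Z_{\ge0}$ and $\sum\nu_i=K$. Define

$$\mathcal D=e^{\varpi}\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha},\qquad \mathcal L_t=\tfrac12\hat\Delta-t(t-1)\sum_{\alpha>0\text{ real}}\ \sum_{j\ge1}j\,e^{-j\alpha},$$

where $\hat\Delta e^\Lambda=(\Lambda,\Lambda)e^\Lambda$. We evaluate formal series on $\mathfrak h\times\mathbb H$ by $e^{-\delta}=q$ and $e^{\omega_i}=e^{2\pi i(\bar\omega_i,z)}$.

We quote three results of Etingof and Kirillov [EK]. Their affine Lie algebra intertwiners correspond to intertwining operators by [FZ]. The diagram automorphism exchanges $S^{Nc}\mathbb C^N$ with its dual, so the choice between these does not matter.

* **(E1)** [EK, Proposition 7.3]. A non-zero intertwiner of type $\binom U{W\;U}$ exists exactly when $U$ has highest weight $\nu+c\varpi$ with $\nu\in P_K$. It is unique up to a scalar.
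* **(E2)** [EK, §6]. For each integer $t\ge1$ there is a unique affine-Weyl-invariant series $J^{(t)}_\nu=e^\nu+(\text{lower terms})$ such that $\mathcal D^tJ_\nu^{(t)}$ is an eigenfunction of $\mathcal L_t$. Up to an additive constant, $\mathcal D^{-t}\mathcal L_t\mathcal D^t$ is linear in $t$ and triangular on orbit sums. Hence the coefficients of $J^{(t)}_\nu$ are given by elements of $\mathbb Q(t)$.
* **(E3)** [EK, Theorems 7.5, 7.6 and §8]. Let $v$ span the zero weight space of the top level of $W$, and put $J_\nu=J^{(g)}_\nu$. After scaling the intertwiners,
$$F_\nu(z,\tau):=\operatorname{tr}\,o(v)\,e^{2\pi i z_0}q^{L_0-c_V/24}=q^{\varepsilon_\nu}\mathcal D^cJ_\nu,$$
where $z_0$ is the zero mode of $z\in\mathfrak h$. This function is holomorphic on $\mathfrak h\times\mathbb H$.

The Sugawara formula gives

$$\varepsilon_\nu=\frac{|\bar\nu+g\bar\varpi|^2}{2\kappa}-\frac{N^2-1}{24}.\tag{2}$$

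Write $F=(F_\nu)$ and $x=2\pi iz$. We claim that

$$\sum_{m\ge0}\frac1{m!}\Psi(x[-1]^mv)=e^{k(x,x)G_2/2}\,F(z,\tau).\tag{3}$$

The operator $x_0$ commutes with all modes of $x$ and of $v_m=x[-1]^mv$. So (1), with $a=x$ and $w=v_m$, holds on each eigenspace of $x_0$. We have $x[1]v_m=mk(x,x)v_{m-1}$ and $x[j]v_m=0$ for $j\ge2$.

Thus $\Psi(v_m)=\operatorname{tr}o(v)H_m(x_0)q^{L_0-c_V/24}$, where $H_0=1$ and

$$H_{m+1}(y)=yH_m(y)+mk(x,x)G_2H_{m-1}(y).$$

This is the Hermite recursion, and its generating function gives (3).

### The basis

On $\mathfrak h=\{x\in\mathbb C^N:\sum x_i=0\}$ define

$$P_a(x)=\prod_{i<j}(x_i-x_j)^c\ \prod_{j=2}^N\sigma_j(x)^{a_j},$$

where $\sigma_j$ is the $j$-th elementary symmetric polynomial. These $d$ polynomials are linearly independent, and $\deg P_a=n_a$.

Use the invariant form to regard $P_a$ as an element of $S(\mathfrak h)$. Replace each $y\in\mathfrak h$ by $y[-1]$ and apply the resulting operator to $v$. This defines $w_a$. By (3),

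$$\Psi(w_a)=P_a(\partial_x)\big[e^{k(x,x)G_2/2}F\big]_{x=0}.$$

We verify the two conditions of Lemma 1.

**Independence of the leading coefficients.** The $q^0$-terms of the $J_\nu$ are unitriangular with respect to finite orbit sums. They therefore form a basis of the span of the orbit sums of level at most $K$. This span is the space $B$ of polynomials of degree at most $K$ in $\sigma_1(e^x),\dots,\sigma_{N-1}(e^x)$, where $e^x=(e^{x_1},\dots,e^{x_N})$.

So the leading coefficients of the $F_\nu$ form a basis of $\bar{\mathcal D}^cB$, where $\bar{\mathcal D}=\prod_{i<j}2\sinh\frac{x_i-x_j}2$.

Motivated by Wirthmüller's generators for Jacobi forms [Wi], put

$$s_j=\sigma_j(e^{x_1}-1,\dots,e^{x_N}-1),\qquad 2\le j\le N.$$

Since $\sigma_N(e^x)=1$, each $s_j$ is affine-linear in $\sigma_1(e^x),\dots,\sigma_{N-1}(e^x)$. Hence $R_a=\bar{\mathcal D}^c\prod s_j^{a_j}$ lies in $\bar{\mathcal D}^cB$. Also $R_a=P_a+(\text{terms of higher degree})$. Consequently the matrix

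$$\Big(P_a(\partial_x)\big[e^{-k(x,x)/24}R_{a'}\big]_{x=0}\Big)_{a,a'}$$

is block triangular with respect to degree. Its diagonal blocks are Gram matrices of the $P_a$ for the positive definite product $\langle P,Q\rangle=P(\partial)Q(0)$. So the matrix is invertible.

This matrix is the product of the matrix with rows $\operatorname{lc}\Psi(w_a)$ and a constant $d\times d$ matrix. Hence the $\operatorname{lc}\Psi(w_a)$ are independent.

**The sum of the weights.** Let $\nu$ be uniformly distributed on $P_K$. The moments of a uniform composition of $K$ into $N$ parts are

$$\mathbb E\nu_i=\frac KN,\qquad \operatorname{Cov}(\nu_i,\nu_j)=\frac{K(K+N)}{N(N+1)}\Big(\delta_{ij}-\frac1N\Big).$$

We also have $\sum|\bar\omega_i|^2=(N^2-1)/6$ and $|\bar\varpi|^2=N(N^2-1)/12$. Substituting in (2) gives

$$\frac{12E}d=\frac{N-1}{2N}\Big[(N+1)\kappa+\frac{K(K+N)}\kappa-N(N+1)\Big].$$

Since $K(K+N)=(\kappa-Ng)(\kappa-Nc)$, this simplifies to

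$$\frac{12E}d=h+c\binom N2+\frac KN\sum_{j=2}^Nj .$$

Each $a_j$ has mean $K/N$, so $\sum_a n_a=12E-dh=n_*$.

By Lemma 1, the $\Psi(w_a)$ form an $M$-basis of $\mathcal F$. By Lemma 2, $\mathcal V=\mathcal F$.

Finally let $N=2$. The $\varepsilon_\nu$ are distinct, and every entry of $\operatorname{lc}\Psi(w_0)$ is non-zero [KSW, Theorem 4.2]. Applying $\partial^j$ multiplies the $\nu$-th entry by a monic polynomial of degree $j$ in $\varepsilon_\nu$. By Vandermonde, the vectors $\operatorname{lc}\partial^j\Psi(w_0)$ with $0\le j<d$ are independent. These forms have the same weights as the $\Psi(w_a)$, so Lemma 1 applies again. ∎

## 4. Primes in the denominators

### Finite image allows only finitely many primes

Call a vector-valued function $G$ *Jacobi of index $m$* for a representation $\sigma$ if

$$G(z,\tau+1)=\sigma(T)G(z,\tau),\qquad G(z/\tau,-1/\tau)=e^{\pi im(z,z)/\tau}\sigma(S)G(z,\tau).$$

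By (3) and the transformation law of $G_2$, the vector $\eta^{-2h}F$ is Jacobi of index $k$ for $\rho$.

We use two classical facts [KP]. The vector $\chi$ of normalised level $K$ characters is Jacobi of index $K$ for a congruence representation $\rho_0$, and its entries are linearly independent for each $\tau$. With $\mathcal A=q^{(N^2-1)/24}\mathcal D$, the function $\eta^{1-N}\mathcal A$ is Jacobi of index $N$ for a character $\upsilon$.

Expanding the $J_\nu$ in characters gives $F=\mathcal A^cf(\tau)\chi$. The entries of the matrix $f$ are holomorphic, and each is a rational power of $q$ times a series in $\mathbb Q[[q]]$. The matrix $\tilde f=\eta^{c(N-1)-2h}f$ satisfies

$$\tilde f(\gamma\tau)=\upsilon(\gamma)^{-c}\rho(\gamma)\,\tilde f(\tau)\,\rho_0(\gamma)^{-1}.\tag{4}$$

**Lemma 3.** *If $\rho$ has finite image, then only finitely many primes divide denominators of coefficients of the $J_\nu$.*

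*Proof.* By (4), the entries of $\tilde f$ are modular functions for a subgroup of finite index, meromorphic at every cusp. So they are algebraic over $\mathbb C(j)$, where $j$ is Klein's invariant.

For suitable $m$ they are Laurent series in $j^{-1/m}$ with rational coefficients. By Eisenstein's theorem on algebraic power series, their denominators involve only finitely many primes. Changing the variable to $q^{1/m}$ preserves this property, as does multiplying by a rational power of $\eta$. Finally, $\chi$ has integer coefficients. ∎

This use of Eisenstein's theorem goes back to Landau's work on the hypergeometric equation. For denominators of two-dimensional modular forms, see [FM].

### A residue formula

A series $\sum_{\xi\in Q_+}A_\xi e^{\Lambda-\xi}$ with $A_0=1$ is an eigenfunction of $\mathcal L_t$ exactly when

$$D_\xi A_\xi=t(t-1)\sum_{\alpha>0\text{ real}}\ \sum_{j\ge1}jA_{\xi-j\alpha},\qquad D_\xi=\tfrac12(\xi,\xi)-(\Lambda,\xi).\tag{5}$$

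For indeterminate $\Lambda$ and $t$, this defines rational functions $A_\xi(\Lambda,t)$.

Let $\beta$ be a positive real root. No $\xi$ with $0<\xi<\beta$ is proportional to $\beta$. So $D_\beta A_\beta$ restricts to a rational function $\Omega_\beta$ on the hyperplane $H_\beta=\{(\Lambda,\beta)=1\}$. Put

$$b(x)=1-\frac{t(t-1)}{x(x-1)}=\frac{(x-t)(x+t-1)}{x(x-1)},\qquad\text{so that}\quad b(1-x)=b(x).$$

The following formula is analogous to the residue formulas for Harish-Chandra series and to Zamolodchikov's recursion.

**Proposition 4.** *Write $\varkappa=(\Lambda,\delta)$. On $H_\beta$,*

$$\Omega_\beta=t(t-1)\prod_{\{\beta',\beta''\}}b\big((\Lambda,\beta')\big)\prod_{j\ge1,\ \beta-j\delta>0}b(j\varkappa)\,b(-j\varkappa).$$

*The first product is over unordered pairs of positive real roots with $\beta'+\beta''=\beta$.*

*Proof.* We use induction on $\operatorname{ht}\beta$. For a simple root the formula is immediate from (5). Otherwise choose a simple root $\alpha$ with $m=(\beta,\alpha)>0$. Let $s$ be its reflection, and put $n=(\Lambda,\alpha)$ and $y=e^{-\alpha}$.

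*Step 1: rank-one eigenfunctions.* Define

$$\varphi_\Lambda=e^\Lambda(1-y)^t\,{}_2F_1(t,t-n;1-n;y).$$

By the hypergeometric equation, $\varphi_\Lambda$ is an eigenfunction of $\frac12\hat\Delta-t(t-1)y/(1-y)^2$ with eigenvalue $\frac12(\Lambda,\Lambda)$. It satisfies the contiguous relation

$$(e^{\alpha/2}+e^{-\alpha/2})\,\varphi_\Lambda=\varphi_{\Lambda+\alpha/2}+b(n)\,\varphi_{\Lambda-\alpha/2}.\tag{6}$$

To check this, let $u_j(n)$ be the coefficient of $y^j$ in the ${}_2F_1$. For $j\geq1$, both $u_j(n)-u_j(n+1)$ and $b(n)u_{j-1}(n-1)-u_{j-1}(n)$ equal

$$\frac{(1-t)\,(t)_j\,(t-n)_{j-1}}{(j-1)!\,(-n)_{j+1}}.$$

*Step 2: a reflection symmetry.* Let $U'=\sum j e^{-j\alpha'}$, summed over $j\geq1$ and positive real roots $\alpha'\ne\alpha$. This series is $s$-invariant. It is therefore a sum of terms $e^{-\zeta}P(e^{\alpha/2}+e^{-\alpha/2})$, with $(\zeta,\alpha)=0$ and $P$ a polynomial. By (6),

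$$U'\varphi_\Lambda=\sum_{0\ne\xi\in Q_+\cap sQ_+}v_\xi(\Lambda)\,\varphi_{\Lambda-\xi},$$

where each $v_\xi$ is rational in $n$, with poles only at integers.

Choose a function $C$ with $C(x)/C(x-1)=b(x)$. Then

$$v_\xi(\Lambda)=v_{s\xi}(s\Lambda)\,\frac{C(n)}{C(n-(\xi,\alpha))}.\tag{7}$$

Indeed, this rule holds for the two coefficients in (6), because $b(-n)=b(n+1)$. It holds for multiplication by $e^{-\zeta}$, and it is preserved by sums and compositions.

Now expand the eigenfunction of $\mathcal L_t$ as $\sum B_\xi(\Lambda)\varphi_{\Lambda-\xi}$. The coefficients are determined by $B_0=1$ and

$$D_\xi B_\xi=t(t-1)\sum_{\xi'<\xi}B_{\xi'}\,v_{\xi-\xi'}(\Lambda-\xi').$$

Since $D_\xi(\Lambda)=D_{s\xi}(s\Lambda)$, the $B_\xi$ also satisfy (7).

The difference $A_\beta-B_\beta$ is a combination of the $B_{\beta-j\alpha}$ with $j\ge1$, with coefficients whose poles lie at integer values of $n$. So it has no pole along $H_\beta$. The same holds for $s\beta$. Taking residues gives

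$$\Omega_\beta(\Lambda)=\Omega_{s\beta}(s\Lambda)\,C(n)/C(n-m).$$

*Step 3: comparing the products.* A decomposition $\beta=\beta'+\beta''$ into real roots forces $(\beta,\beta')=1$. Since $s$ permutes the positive roots other than $\alpha$, it matches the factors for $s\beta$ with those for $\beta$, apart from the following extra factors for $\beta$.

* If $m=1$, there is the extra pair $\{\alpha,\beta-\alpha\}$. It contributes $b(n)=C(n)/C(n-1)$.
* If $m=2$, then $\beta=\alpha+j\delta$, and this $j$ is the extra index in the second product. On $H_\beta$ we have $n=1-j\varkappa$, so $b(j\varkappa)b(-j\varkappa)=b(n)b(n-1)=C(n)/C(n-2)$.

This completes the induction. ∎

### The primes

**Proposition 5.** *Let $\nu\in P_K$, and let $\beta$ be a positive real root with $\nu-\beta$ dominant. Suppose that $p=(\nu+g\varpi,\beta)-1$ is prime. Then the coefficient of $e^{\nu-\beta}$ in $J_\nu$ has $p$-adic valuation $-1$.*

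*Proof.* Put $\Lambda=\nu+g\varpi$. Since $\nu-\beta$ is dominant,

$$(\Lambda-\beta,\xi)\ge g\operatorname{ht}\xi\qquad(\xi\in Q_+).\tag{8}$$

Taking $\xi=\beta$ gives $g\operatorname{ht}\beta\le p-1$.

For indeterminate $t$, write

$$J^{(t)}_\nu=\sum j_\xi(t)e^{\nu-\xi},\qquad \mathcal D^tJ^{(t)}_\nu=\sum a_\xi(t)e^{\nu+t\varpi-\xi}.$$

The $a_\xi$ satisfy (5) at the weight $\nu+t\varpi$, because they do so for every positive integer $t$. Here $D_\xi(t)\in-t\operatorname{ht}\xi+\mathbb Z$ is non-zero for $\xi\ne0$. Hence $a_\xi(t)=A_\xi(\nu+t\varpi,t)$.

Let $\mathcal O=\{P/Q: P,Q\in\mathbb Z[t],\ p\nmid Q(g)\}$. The binomial coefficients $\binom ti$ with $i<p$ lie in $\mathcal O$. Since $\operatorname{ht}\beta<p$, for $\xi\le\beta$ the difference $a_\xi-j_\xi$ is an $\mathcal O$-combination of the $j_{\xi'}$ with $\xi'<\xi$.

*Step 1: $a_\xi$ and $j_\xi$ lie in $\mathcal O$ for $\xi<\beta$.* We use induction, starting from $a_0=j_0=1$.

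If $\nu-\xi$ is not dominant, Weyl invariance shows that $j_\xi$ is zero or equals an earlier coefficient.

If $\nu-\xi$ is dominant, then $\Lambda>\Lambda-\xi>\Lambda-\beta$ are strictly dominant weights. Their norms therefore strictly decrease, which gives $0<-D_\xi(g)<-D_\beta(g)=p$. So $D_\xi$ is a unit of $\mathcal O$, and (5) gives $a_\xi\in\mathcal O$.

*Step 2: reduction to the residue.* By Step 1 and (5), $R(t)=D_\beta(t)a_\beta(t)$ lies in $\mathcal O$. The root of $D_\beta(t)$ is

$$t_0=g-p/\operatorname{ht}\beta.$$

Its denominator is exactly $\operatorname{ht}\beta$. So $t_0$ is not a root of any $D_\xi(t)$ with $0<\xi<\beta$. Since $t_0\equiv g\pmod p$, we obtain

$$R(g)\equiv R(t_0)=\Omega_\beta(\nu+t_0\varpi,t_0)\pmod p.$$

*Step 3: every factor in Proposition 4 is a $p$-adic unit at this point.*

* We have $t_0(t_0-1)\equiv g(g-1)$, and $2\le g<p$.
* Suppose $\beta=\beta'+\beta''$, and put $y'=(\Lambda,\beta')$ and $y''=(\Lambda,\beta'')$. The corresponding factor is congruent to $(y'-g)(y''-g)/(y'y'')$. By (8), $y',y''\ge g+1$. Since $y'+y''=p+1$, both are less than $p$.
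* Suppose $\beta-j\delta>0$. Modulo $p$ and up to sign, the numerator and denominator of the corresponding factor are products of $j\kappa$, $j\kappa\pm1$, $j\kappa\pm(g-1)$ and $j\kappa\pm g$. All of these lie strictly between $0$ and $p$. Indeed $\kappa>g$, and (8) with $\xi=\beta-j\delta$ gives $p-1-j\kappa\ge g$.

Thus $a_\beta(g)=-R(g)/p$ has valuation $-1$, and so does $j_\beta(g)$. ∎

**Corollary 6.** *Suppose that $\gcd(rg+m,\kappa)=1$ for some $1\le r\le N-1$ and $1\le m\le K-1$. Then $\rho$ has infinite image.*

*Proof.* Take

$$\alpha=\alpha_1+\dots+\alpha_r,\qquad \nu=(K-m-1)\omega_0+m\omega_1+\omega_r.$$

Modulo $\delta$ we have $\nu-\alpha=(K-m)\omega_0+(m-1)\omega_1+\omega_{r+1}$, which is dominant. For $\beta=\alpha+s\delta$ with $s\geq0$,

$$(\nu+g\varpi,\beta)-1=rg+m+s\kappa.$$

By Dirichlet's theorem this is prime for infinitely many $s$. Now apply Proposition 5 and Lemma 3. ∎

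## 5. Proof of Theorem C

**Lemma 7.** *If $K\ge2$ and $(N,K)\notin\{(2,2),(2,4),(4,2),(3,3)\}$, then the hypothesis of Corollary 6 holds.*

*Proof.* Let $e=\gcd(N,K)$, and write $N=eN'$, $K=eK'$ and $\kappa=e\kappa'$. Choose $1\le r_0\le N'$ and $0\le m_0<K'$ with $r_0K'-m_0N'=1$. Then

$$r_0\kappa'-N'(r_0g+m_0)=1,$$

so $r_0g+m_0$ is a unit modulo $\kappa'$.

Consider the pairs $(r,m)=(r_0+jN',m_0+jK')$ with $0\le j<e$. The numbers $rg+m$ run through all lifts of this unit modulo $\kappa$. Of these, $\varphi(\kappa)/\varphi(\kappa')\ge\varphi(e)$ are units, where $\varphi$ is Euler's function.

A pair is out of range only if $r=N$ or $m=0$. The first happens at most once, and only if $N\mid K$. The second happens at most once, and only if $K\mid N$. So a suitable pair exists, except possibly in the following cases, which we treat directly.

* **$N=2$ and $K\ge6$ even.** Take $r=1$ and $m\in\{K/2+1,K/2+2\}$ with $g+m$ odd. Then $2(g+m)-\kappa\in\{2,4\}$.
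* **$K=2$ and $N\ge6$ even.** Take $m=1$ and $r\in\{N/2+1,N/2+2\}$ even. Then $rg+1$ is coprime to $2g$, and $2(rg+1)-\kappa\in\{2g,4g\}$.
* **$N=K=4$.** Take $(r,m)=(2,1)$.
* **$N=K=6$.** Take $r=2$ and $m\in\{1,3\}$ with $3\nmid 2g+m$. ∎

It remains to treat $K\le1$ and the four excluded pairs.

### Translation symmetry

Let $\mathcal E$ be the $d$-dimensional span of the functions $\eta^{-2h}F_\nu$. We omit the factor $\eta^{-2h}$ from the notation. The group $SL_2(\mathbb Z)$ acts on $\mathcal E$ by the index $k$ slash operator, with matrices given by $\rho$.

Consider the index $k$ translations $z\mapsto z+\bar\omega_1$ and $z\mapsto z+\tau\bar\omega_1$. Up to scalars they act by

$$ZF_\nu=\zeta^{\sum i\nu_i}F_\nu,\qquad XF_\nu=F_{\nu^+},$$

where $\zeta=e^{-2\pi i/N}$ and $\nu^+$ is the cyclic rotation of $(\nu_0,\dots,\nu_{N-1})$ by one step.

The formula for $Z$ is immediate. For $X$, recall that translation by $\bar\omega_1$ is a diagram rotation times an element of the finite Weyl group. The latter acts on all $F_\nu$ by a common sign. The rotation fixes $\mathcal A$. By uniqueness in (E2), it permutes the eigenfunctions $\mathcal AF_\nu$, whose highest terms are $e^{\Lambda-(\Lambda,\Lambda)\delta/2\kappa}$ with $\Lambda=\nu+g\varpi$.

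Translations by the root lattice act as scalars. By the multiplication law of the Jacobi group, $SL_2(\mathbb Z)$ normalises $\mathcal G=\mathbb C^\times\langle X,Z\rangle$. Modulo scalars, it acts on $\mathcal G$ through its standard action on $(\mathbb Z/N)^2$.

### The case $K\le1$

If $K=0$, then $\rho$ is a character, and every character of $SL_2(\mathbb Z)$ is congruence.

If $K=1$, the weights in $P_1$ lie in distinct classes modulo the root lattice, so $f$ is diagonal. By rotation symmetry it is scalar. Then (4) shows that $\rho$ is $\rho_0$ times a character, so $\rho$ is congruence.

### Infinite image in the excluded cases

We write weights by their labels $\nu_0\cdots\nu_{N-1}$. The decomposition of $\mathcal E$ under $\mathcal G$ is as follows.

* **$(2,2)$.** Here $X$ and $Z$ commute. Three of the four characters occur, each once.
* **$(2,4)$.** Again $X$ and $Z$ commute. One character occurs twice, on $\langle F_{40}+F_{04},\,F_{22}\rangle$. The other three occur once.
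* **$(3,3)$.** Again $X$ and $Z$ commute. One character occurs twice, on $\langle F_{300}+F_{030}+F_{003},\,F_{111}\rangle$. The other eight occur once.
* **$(4,2)$.** Here $XZ=-ZX$, and the four irreducible representations are two-dimensional. The one with $X^2=Z^2=1$ occurs twice and the others once. Its multiplicity space is identified with its $Z=-1$ part, $\langle F_{0200}+F_{0002},\,F_{1010}\rangle$.

In the last three cases, $SL_2(\mathbb Z)$ preserves the unique component of multiplicity two. It acts by conjugation on the commutant $M_2(\mathbb C)$ of $\mathcal G$ on that component. This gives a homomorphism $\pi:SL_2(\mathbb Z)\to PGL_2(\mathbb C)$.

By (2), $\pi(T)$ has eigenvalue ratio $e^{2\pi i(g+m)/\kappa}$, with $m$ as in the table below. If $\gcd(g+m,\kappa)=1$, then $\rho$ has infinite image by Corollary 6. The table lists the remaining possibilities.

| $(N,K)$ | $\kappa$ | $m$ | $\gcd(g+m,\kappa)>1$ when | order of $\pi(T)$ in that case |
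|---|---|---|---|---|
| $(2,4)$ | $2g+4$ | $1$ | $g$ is odd | $g+2$ |
| $(4,2)$ | $4g+2$ | $1$ | $g$ is odd | $2g+1$ |
| $(3,3)$ | $3g+3$ | $2$ | $g\equiv1\pmod 3$ | $g+1$ |

A finite subgroup of $PGL_2(\mathbb C)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Recall that $T$ normally generates $SL_2(\mathbb Z)$, whose abelianisation is $\mathbb Z/12$. So if $\pi$ has finite image, the order of $\pi(T)$ is at most $5$ or divides $12$.

Since $g\ge2$, this leaves only $(N,K,g)=(2,4,3)$ and $(3,3,4)$. In both, $\pi(T)$ has order $5$.

### The surviving cases have finite image

Consider these two cases together with $(N,K)=(2,2)$. The group $SL_2(\mathbb Z)$ permutes the $N^2$ characters by affine maps. It fixes the unique character whose multiplicity is not one. So it permutes the other $N^2-1$ eigenlines as it permutes the non-zero vectors of $(\mathbb Z/N)^2$.

By (2), the following eigenlines are stable under $T$. On each, $T$ acts by $\theta=e^{2\pi i(\varepsilon_\nu-h/12)}$, where $\nu$ is the first label shown.

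| case | line spanned by | $24\varepsilon_\nu-2h$ |
|---|---|---|
| $(2,2)$, any $g\geq2$ | $F_{11}$ | $2g+2-\frac2{g+1}$ |
| $(2,4)$, $g=3$ | $F_{40}-F_{04}$ | $6/5$ |
| $(3,3)$, $g=4$ | $F_{300}+\zeta F_{030}+\zeta^2F_{003}$ | $64/5$ |

The stabiliser of such a line is $\Gamma_1(N)$. So the sum of the eigenlines is induced from a character of $\Gamma_1(N)$.

For $N=2,3$, this group is generated by $T$ and $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$. Both are conjugate to powers of $T$, and $\rho(T)$ has finite order. Hence the character has finite order, and the induced representation has finite image.

In the two sporadic cases there is also a two-dimensional summand. It is not a sum of characters, because $5\nmid12$. So $-1$ acts on it as a scalar. Then $\pi$ factors through

$$\langle S,T\mid S^2,(ST)^3,T^5\rangle\cong A_5.$$

The determinant has finite order, so this summand also has finite image. This proves part 2 of Theorem C.

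### The surviving cases are not congruence

Suppose that $\rho$ is trivial on $\Gamma(L)$, where we may assume $N\mid L$. Let $u$ be a unit modulo $L$. Since $N\le3$, we may replace $u$ by $-u$ to arrange $u\equiv1\pmod N$.

A lift of $\operatorname{diag}(u,u^{-1})$ then lies in $\Gamma_1(N)$, and it conjugates $T$ to $T^{u^2}$ modulo $L$. Hence $\theta^{u^2}=\theta$ for every unit $u$. This forces $\theta^{24}=1$.

But none of the numbers $24\varepsilon_\nu-2h$ in the last table is an integer. So these representations are not congruence. Every other case with $K\ge2$ has infinite image, and part 1 follows. ∎
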